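\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Ergodicity for ITMs on any number of intervals]{Ergodicity for interval translation mappings on any number of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize interval translation mappings by their translation vector and by the masses that an invariant measure gives to the intervals of continuity. Under an explicit non-resonance condition, such data are realized by exactly one map. Lebesgue measure on the data then defines a notion of typical map for any number $r$ of intervals. We show that, for every $r\ge3$, the typical map is of infinite type, that it is minimal and ergodic on its Cantor attractor, and that the frequencies of visits to the intervals converge at a polynomial rate. For $r=3$ and $r=4$ it is uniquely ergodic.

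Earlier results of this kind concern special families which have a renormalization scheme. We replace renormalization by a monotonicity inequality which holds for all interval translation mappings.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ergodic theory of interval translation mappings (ITMs) with arbitrary combinatorics. These maps were defined by Boshernitzan and Kornfeld~\cite{BK}, who dropped bijectivity from the definition of an interval exchange transformation (IET).

\begin{definition}
Let $r\ge2$ and $\beta_0<\beta_1<\dots<\beta_r$. Put $I=[\beta_0,\beta_r)$ and $I_i=[\beta_{i-1},\beta_i)$. An \emph{$r$-ITM} with \emph{translation vector} $\gamma\in\RR^r$ is a map $T\colon I\to I$ such that $Tx=x+\gamma_i$ for $x\in I_i$. The points $\beta_1,\dots,\beta_{r-1}$ are its \emph{singularities}, and $\Omega=\bigcap_nT^nI$ is its \emph{attractor}.
\end{definition}

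The map is of \emph{finite type} if the sets $T^nI$ stabilize, and of \emph{infinite type} otherwise. A map of finite type acts on its attractor as an IET, so the new phenomena belong to infinite type. The basic theorem on IETs, due to Masur~\cite{Mas} and Veech~\cite{Vee}, says that almost every irreducible IET is uniquely ergodic, whatever the number of intervals. One would like a counterpart for ITMs of infinite type.

The first difficulty is to give a meaning to ``almost every''. Boshernitzan and Kornfeld conjectured that infinite type has zero Lebesgue measure in the parameters $(\beta,\gamma)$, and Drach, Staresinic and van Strien proved that it is nowhere dense~\cite{DSvS}. So far the solution has been to find a Rauzy-type induction for a special family, and to use a measure built from this induction. In this way Artigiani, Hubert and Skripchenko~\cite{AHS} obtained typical unique ergodicity in the two-parameter family of Bruin and Troubetzkoy~\cite{BT}. The same is known for double rotations~\cite{AFHS} and for the families of Bruin~\cite{Bru}. In the families of~\cite{BT,Bru} weak mixing is typical as well, see~\cite{AAFHS} and the references there. To our knowledge, nothing of this kind has been proved for general $r$-ITMs.

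We take a different route, and change coordinates. If $\nu$ is a $T$-invariant probability measure, its \emph{frequency vector} is $f=(\nu(I_1),\dots,\nu(I_r))$. We keep $\gamma$, and we replace the positions of the singularities by $f$.

\begin{definition}
Let $\cP_r$ be the set of pairs $(f,\gamma)\in\RR_{>0}^r\times\RR^r$ such that
\begin{equation}\label{eq:P}
	\sum_{i=1}^rf_i=1,\qquad f\cdot\gamma=0,\qquad \sum_{i\le j}f_i\gamma_i>0\quad\text{for }0<j<r.
\end{equation}
A pair is \emph{non-resonant} if $\gamma\cdot Pf\ne0$ for every rational $r\times r$ matrix $P$ with $P^2=P$ and $P\ne0,\mathrm{Id}$.
\end{definition}

The conditions~\eqref{eq:P} hold for every ergodic measure of an $r$-ITM which charges all the intervals, see Section~\ref{sec:notation}. Thus no combinatorial type is left out. The set $\cP_r$ is a manifold of dimension $2r-2$, and ``almost every'' will refer to its Lebesgue measure class. Almost every pair is non-resonant. Our first result says that $(f,\gamma)$ determines the map.

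\begin{theorem}\label{thm:coordinates}
Let $(f,\gamma)\in\cP_r$ be non-resonant. There are an $r$-ITM $T$ with translation vector $\gamma$ and a $T$-invariant probability measure $\nu$ with frequency vector $f$, such that $\overline I$ is the convex hull of the support $X$ of $\nu$. The pair $(T,\nu)$ is unique up to a translation of the line. The measure $\nu$ has no atoms, $X=\overline\Omega$, and $X$ accumulates at every singularity from both sides.
\end{theorem}

We denote this map by $T_{f,\gamma}$. Let $v_N(x)\in\NN^r$ be the vector which counts the visits of $x,Tx,\dots,T^{N-1}x$ to $I_1,\dots,I_r$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is an $\eta>0$ such that, for almost every $(f,\gamma)\in\cP_r$:
\begin{enumerate}
	\item $T_{f,\gamma}$ is of infinite type, and $X$ is a Cantor set;
	\item every orbit accumulates at every point of $X$;
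	\item the measure $\nu$ is ergodic;
	\item $\int|v_N(x)-Nf|\,d\nu(x)=O(N^{1-\eta})$, but the sequence $v_N(x)-Nf$ is unbounded for every $x\in X\cap I$.
\end{enumerate}
\end{theorem}

So infinite type, which is exceptional in the usual coordinates, has full measure in the frequency coordinates. Lebesgue measure on $\cP_r$ is therefore an explicit measure on ITMs of infinite type, available for all $r$. By Fubini's theorem, almost every $\gamma\in\RR^r$ with $\gamma_1>0>\gamma_r$ is the translation vector of a map with the four properties above.

With few intervals we can also exclude other invariant measures.

\begin{theorem}\label{thm:ue}
For $r=3$ and $r=4$, the map $T_{f,\gamma}$ is uniquely ergodic for almost every $(f,\gamma)\in\cP_r$.
\end{theorem}

Let us describe the strategy. The quantile function $Q$ of $\nu$ is a fixed point of the operation ``add a step function, then rearrange increasingly''. Rearrangement does not increase $L^2$ distances. It follows that, for fixed $f$, a certain vector of averages of $Q$ is a \emph{monotone} function of $\gamma$, hence differentiable almost everywhere. At a point of differentiability, the maps with translation vectors $\gamma$ and $\gamma\pm\epsilon\delta$ move mass in almost the same way. Suppose that an orbit segment which nearly closes up had wrong frequencies. Then the two perturbed maps would put its endpoints in opposite orders, which is a contradiction. An induction on scales extends this to most orbit segments.

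\begin{remark}
The operation above is Brenier's transport-collapse scheme for scalar conservation laws~\cite{Bre84}, and the use of its $L^2$ structure is also due to him~\cite{Bre09}. Its fixed points are discrete shock profiles in the sense of Jennings~\cite{Jen}. For double rotations, Suzuki, Ito and Aihara~\cite{SIA} found that the frequency, as a function of the singularity, is a devil's staircase. Theorem~\ref{thm:coordinates} can be seen as inverting such a staircase for every $r$.
\end{remark}

Our results do not contain those of~\cite{AHS,AAFHS}. For instance, Bruin-Troubetzkoy maps of infinite type correspond to a null subset of $\cP_3$. We have not been able to prove unique ergodicity for $r\ge5$, nor weak mixing, but we expect both.

\begin{conjecture}
For every $r\ge3$ and almost every $(f,\gamma)\in\cP_r$, the map $T_{f,\gamma}$ is uniquely ergodic and weakly mixing.
\end{conjecture}

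\subsection*{Organization of the paper}
In Section~\ref{sec:coordinates} we prove Theorem~\ref{thm:coordinates}. Section~\ref{sec:deviations} contains the monotonicity inequality and the bound on deviations, which is the main step. In Section~\ref{sec:attractor} we deduce Theorems~\ref{thm:main} and~\ref{thm:ue}.

\section{Frequency coordinates}\label{sec:coordinates}

In this section we rewrite invariance as a fixed point equation, and we solve it.

\subsection{Notation}\label{sec:notation}
We write $|v|$ for the $\ell^1$-norm of a vector and $|A|$ for the Lebesgue measure of a set. The inner product and the norm of $L^2(0,1)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A vector is \emph{irrational} if its coordinates are rationally independent.

Taking $P$ of rank one, we see that both vectors of a non-resonant pair are irrational. Conversely, if $f$ is irrational, then $Pf\notin\RR f$ for every rational projection $P\ne0,\mathrm{Id}$. So the resonant $\gamma$ lie in countably many proper subspaces of $f^\perp$.

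For a bounded measurable function $y$ on $(0,1)$, let $y^*$ be the nondecreasing function with the same law. The map $y\mapsto y^*$ is $1$-Lipschitz in $L^\infty$. The Hardy--Littlewood inequality says that
\begin{equation}\label{eq:HL}
	D(y,y'):=2\langle y^*,y'^*\rangle-2\langle y,y'\rangle=\|y-y'\|^2-\|y^*-y'^*\|^2\ge0.
\end{equation}
Suppose that the law of $y$ has no atoms, and let $F$ be its distribution function. Then $S=F\circ y$ preserves Lebesgue measure, and $y=y^*\circ S$ almost everywhere. We say that $S$ \emph{sorts} $y$. If $S$ sorts $y$ and $S'$ sorts $y'$, Hoeffding's covariance identity reads
\begin{equation}\label{eq:Hoeffding}
	\begin{gathered}
	D(y,y')=2\iint K(t,t')\,dy^*(t)\,dy'^*(t'),\\
	K(t,t')=\min(t,t')-|\{S\le t,\ S'\le t'\}|.
	\end{gathered}
\end{equation}
The function $K$ is nonnegative and $1$-Lipschitz in each variable. Moreover, $2K(t,t)$ is the measure of the symmetric difference $\{S\le t\}\triangle\{S'\le t\}$.

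Given $f$, put $\sigma_j=f_1+\dots+f_j$ and $J_i=(\sigma_{i-1},\sigma_i)$. For $\gamma\in\RR^r$, let $g_\gamma$ be the function equal to $\gamma_i$ on $J_i$.

\begin{definition}
A \emph{profile} for $(f,\gamma)$ is a bounded nondecreasing function $Q$ on $(0,1)$ such that $(Q+g_\gamma)^*=Q$ almost everywhere.
\end{definition}

Let $\nu$ be an invariant probability measure of an ITM, with frequency vector $f$ and quantile function $Q$. Then $T\circ Q=Q+g_\gamma$ almost everywhere, so $Q$ is a profile. Integrating, we get $f\cdot\gamma=0$. Among the measures $\nu'\le\nu$ of mass $\sigma_j$, the restriction of $\nu$ to $[\beta_0,\beta_j)$ is the only one with least mean. Comparing it with its image under $T$, we get
\begin{equation}\label{eq:partial}
	\sum_{i\le j}f_i\gamma_i\ge0,
\end{equation}
with equality only if $[\beta_0,\beta_j)$ is invariant modulo $\nu$. This explains~\eqref{eq:P}.

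\subsection{Existence of profiles}

\begin{lemma}\label{lem:existence}
Every $(f,\gamma)\in\cP_r$ has a profile. Profiles of mean zero are uniformly bounded when $(f,\gamma)$ stays in a compact subset of $\cP_r$.
\end{lemma}

\begin{proof}
Write $g=g_\gamma$. Let $\frac12\le\lambda\le1$, and let $Q$ be a bounded function of mean zero with $Q=(\lambda Q+g)^*$. We first bound $Q$ independently of $\lambda$.

From $\|Q\|=\|\lambda Q+g\|$ we get $-2\lambda\langle Q,g\rangle\le\|g\|^2$. By~\eqref{eq:P}, the piecewise linear function $\varphi(t)=\int_0^tg$ vanishes at $0$ and $1$, and $\varphi(t)\ge c\,t(1-t)$ for some $c>0$. Hence
\[
	\|g\|^2\ge-\langle Q,g\rangle=\int\varphi\,dQ\ge\frac c2\iint|Q(s)-Q(s')|\,ds\,ds'\ge\frac c2\|Q\|_{L^1}.
\]
Since $Q$ is monotone, this gives a bound $|Q|\le C$ on $[\sigma_1,\sigma_{r-1}]$. Let $M=\sup Q\ge0$, which is also the essential supremum of $\lambda Q+g$. On $J_r$ we have $\lambda Q+g\le M+\gamma_r$, and $\gamma_r<0$. So this supremum comes from $(0,\sigma_{r-1})$, and $M\le C+|\gamma|$. In the same way, $\gamma_1>0$ gives $\inf Q\ge-C-|\gamma|$. The constants are locally uniform in $(f,\gamma)$, so the case $\lambda=1$ is the second claim.

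For $\lambda<1$, the map $Q\mapsto(\lambda Q+g)^*$ is a contraction of $L^\infty$. Its fixed point has mean zero, because $g$ has. By Helly's theorem, these fixed points converge in $L^2$ along some sequence $\lambda\to1$. By~\eqref{eq:HL}, the limit is a profile.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $\gamma$ be irrational, and let $\tau_i$ be the translation by $\gamma_i$. If finite measures $\nu_1,\dots,\nu_r$ on $\RR$ satisfy $\sum\nu_i=\sum(\tau_i)_*\nu_i$, then they have no atoms.
\end{lemma}

\begin{proof}
The atomic parts satisfy the same identity. If they are not all zero, consider the Markov chain on the atoms which jumps from $x$ to $x+\gamma_i$ with probability proportional to $\nu_i(\{x\})$. It has a finite stationary measure, so it has a cycle. A cycle gives a nonzero $v\in\NN^r$ with $\gamma\cdot v=0$, a contradiction.
\end{proof}

\subsection{The graphs of a profile}\label{sec:graphs}
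Let $Q$ be a profile for $(f,\gamma)$, with $\gamma$ irrational. Apply Lemma~\ref{lem:atoms} to the images under $Q$ of Lebesgue measure on the intervals $J_i$. We see that the law of $Q$ has no atoms, so $Q$ is strictly increasing. Let $S$ sort $Q+g_\gamma$. Then $S$ is nondecreasing on each $J_i$, and
\begin{equation}\label{eq:coboundary}
	Q\circ S=Q+g_\gamma\quad\text{almost everywhere.}
\end{equation}
Suppose that $s\in J_i$ and $t\le t'$, and that, almost everywhere on $J_i$, we have $S<t$ to the left of $s$ and $S>t'$ to the right of $s$. Then~\eqref{eq:coboundary} gives
\begin{equation}\label{eq:jump}
	Q(s^-)+\gamma_i\le Q(t^-),\qquad Q(s^+)+\gamma_i\ge Q(t'^+).
\end{equation}

Let $\Sigma\subset(0,1)$ be finite. We call the components of $(0,1)\setminus\Sigma$ \emph{blocks}, and the components of the sets $J_i\setminus\Sigma$ \emph{pieces}. We say that $\Sigma$ is \emph{Markov} if $S$ sends each piece into a single block, up to a null set. For example, for each $d>0$ the set
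\[
	\Sigma_d=\{t:Q(t^+)-Q(t^-)>d\}
\]
is Markov. Indeed, if the image of a piece had mass on both sides of some $t\in\Sigma_d$, then by~\eqref{eq:jump} the piece would contain a point of $\Sigma_d$.

A Markov set defines a directed graph $\Gamma_\Sigma$, similar to the graphs used for systems of isometries~\cite{GLP}. Its vertices are the blocks. Each piece is an edge, which goes from the block containing it to the block containing its image. The space $H_1(\Gamma_\Sigma;\RR)$ consists of the weights on the edges for which incoming and outgoing totals agree at every vertex. Let
\[
	L\colon H_1(\Gamma_\Sigma;\RR)\to\RR^r
\]
be the map whose $i$-th coordinate is the total weight of the pieces in $J_i$. The lengths of the pieces form an element $m$ of $H_1(\Gamma_\Sigma;\RR)$, and $L(m)=f$.

\begin{lemma}\label{lem:graph}
Let $(f,\gamma)$ be non-resonant and let $\Sigma$ be Markov. Then $L$ is an isomorphism, $\Gamma_\Sigma$ is connected, and $\Sigma$ contains none of the points $\sigma_j$.
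\end{lemma}

\begin{proof}
The image of $L$ is a rational subspace which contains $f$, so $L$ is onto.

Let $z\in\ker L$. For $t\in\Sigma\cup\{\sigma_0,\dots,\sigma_r\}$, let $Z(t)$ be the total $z$-weight of the pieces to the left of $t$. Then $Z(\sigma_j)=0$ for all $j$. If $t\in\Sigma$, then $Z(t)$ is also the total weight of the pieces which are sent to the left of $t$. Inside $J_i$, these are the pieces to the left of some $t_i\in\Sigma\cup\{\sigma_{i-1},\sigma_i\}$. Hence $Z(t)=\sum_iZ(t_i)$.

If $Z(t)\ne0$, then $Z(t_i)\ne0$ for some $i$. In this case $t_i\in\Sigma\cap J_i$, and~\eqref{eq:jump} holds with $s=t_i$ and $t'=t$. Repeating the argument, we find a cycle in the finite set $\Sigma$. Adding the inequalities~\eqref{eq:jump} along this cycle gives $\gamma\cdot v\le0$ and $\gamma\cdot v\ge0$ for some nonzero $v\in\NN^r$. This is impossible. So $Z=0$, and therefore $z=0$.

Suppose that $\Gamma_\Sigma$ is not connected, and let $A$ be the union of the blocks of one component. Restriction of weights to this component is a rational projection of $H_1(\Gamma_\Sigma;\RR)$. It is neither zero nor the identity, because $m$ is positive. Let $P$ be its conjugate by $L$. Since $A$ is $S$-invariant, \eqref{eq:coboundary} gives $\gamma\cdot Pf=\int_Ag_\gamma=0$, a contradiction.

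Thus $\Gamma_\Sigma$ is connected and has first Betti number $r$. So it has $r-1$ more edges than vertices. This difference is also the number of points among $\sigma_1,\dots,\sigma_{r-1}$ which are not in $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\gamma$ be irrational, and let $Q$ and $Q'$ be profiles for $(f,\gamma)$ whose difference is not almost everywhere constant. Then $S$ has an invariant set $A$ which is a finite union of intervals, with $0<|A|<1$.
\end{lemma}

\begin{proof}
Let $S'$ sort $Q'+g_\gamma$. By~\eqref{eq:HL} we have $D(Q+g_\gamma,Q'+g_\gamma)=0$. The measures $dQ$ and $dQ'$ have full support, so $K=0$ in~\eqref{eq:Hoeffding}. Hence $S=S'$ almost everywhere, and $u=Q'-Q$ is $S$-invariant. Since $u$ has bounded variation, for almost every $c$ the set $\{u>c\}$ is a finite union of intervals up to a null set. A suitable $c$ gives $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coordinates}}
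Let $Q$ be a profile, let $\nu$ be its law, and let $X$ be the support of $\nu$. We know that $\nu$ has no atoms. By Lemma~\ref{lem:graph}, applied to the sets $\Sigma_d$, the function $Q$ is continuous at $\sigma_1,\dots,\sigma_{r-1}$. Put
\[
	\beta_0=Q(0^+),\qquad\beta_j=Q(\sigma_j)\quad(0<j<r),\qquad\beta_r=Q(1^-).
\]
Then $X$ accumulates at each singularity from both sides, and the support of $\nu|_{I_i}$ is $X\cap\overline{I_i}$. This set contains both endpoints of $I_i$, and its translate by $\gamma_i$ lies in $X$. So we obtain an ITM $T\colon I\to I$ which preserves $\nu$ and sends $X\cap I$ into $X$.

Since $\nu(\Omega)=1$, we have $X\subset\overline\Omega$. Let now $x$ lie in a gap $G$ of $X$, and let $x=Tx'$ with $x'\in I_i$. Then $x'$ lies in a gap $G'\subset I_i$, and $G\subset G'+\gamma_i$. Only finitely many gaps are at least as long as $G$. None of them can occur twice along a backward orbit, since this would give $\gamma\cdot v=0$ with $v\ne0$. So the backward orbits of $x$ have bounded length, and $x\notin\Omega$. Thus $\overline\Omega=X$.

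It remains to show that the profile is unique up to a constant. Otherwise, take $A$ as in Lemma~\ref{lem:two}, written as a union of intervals with disjoint closures, and let $\partial A$ be its boundary in $(0,1)$. Choose $d$ smaller than the variation of $Q$ on each component of $(0,1)\setminus\partial A$. We claim that $\Sigma=\Sigma_d\cup\partial A$ is Markov. The image of a piece lies in $A$ or in its complement. If it had mass on both sides of a point of $\partial A$, it would jump over a whole component of $(0,1)\setminus\partial A$. By~\eqref{eq:jump}, the piece would then contain a point of $\Sigma_d$. This proves the claim. As $A$ is invariant, $\Gamma_\Sigma$ is not connected, which contradicts Lemma~\ref{lem:graph}.\qed

\begin{remark}
Normalize profiles to have mean zero. By uniqueness, Lemma~\ref{lem:existence} and Helly's theorem, the profile depends continuously, in $L^2$, on the non-resonant pair. Hence the properties of $(T,\nu)$ considered below define Borel subsets of $\cP_r$, and we can use Fubini's theorem.
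\end{remark}

\section{Deviation of ergodic averages}\label{sec:deviations}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:deviation}
There is an $\eta=\eta(r)>0$ such that, for almost every $(f,\gamma)\in\cP_r$,
\[
	\int|v_N(x)-Nf|\,d\nu(x)=O(N^{1-\eta}).
\]
\end{proposition}

\subsection{A monotone map}
Fix $f$. The set $\cC_f=\{\gamma:(f,\gamma)\in\cP_r\}$ is an open cone in $f^\perp$. For each $\gamma\in\cC_f$ choose a profile $Q_\gamma$, and define $B(\gamma)\in f^\perp$ by
\[
	B(\gamma)\cdot\delta=\bigl\langle Q_\gamma+\tfrac12g_\gamma,\,g_\delta\bigr\rangle\qquad\text{for all }\delta\in f^\perp.
\]
Expanding the squares in~\eqref{eq:HL}, we find
\begin{equation}\label{eq:monotone}
	2\bigl(B(\gamma)-B(\gamma')\bigr)\cdot(\gamma-\gamma')=D(Q_\gamma+g_\gamma,\,Q_{\gamma'}+g_{\gamma'})\ge0.
\end{equation}
So we can apply the following theorem of Mignot~\cite{Mig}, see also~\cite{AA}.

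\begin{theorem}[Mignot]\label{thm:Mignot}
Let $U$ be an open subset of a Euclidean space $V$. Let $B\colon U\to V$ satisfy $(B(p)-B(q))\cdot(p-q)\ge0$ for all $p,q\in U$. Then $B$ is differentiable almost everywhere.
\end{theorem}

The projection $(f,\gamma)\mapsto\gamma$ is a submersion from $\cP_r$ to $\RR^r$. So, by the Borel--Cantelli lemma, for almost every pair there is a $c>0$ such that
\begin{equation}\label{eq:dioph}
	|\gamma\cdot v|\ge c|v|^{-r}\qquad\text{for all }v\in\ZZ^r\setminus\{0\}.
\end{equation}
Until the end of the section, we fix a non-resonant pair $(f,\gamma)$ which satisfies~\eqref{eq:dioph} and such that $B$ is differentiable at $\gamma$. We also fix $\delta\in f^\perp$ with $\max|\delta_i|\le1$. Constants $C$ may depend on $f$, $\gamma$ and $\delta$. Since $v_N-Nf$ has zero sum, its size is comparable to that of its orthogonal projection to $f^\perp$. So it is enough to estimate $\delta\cdot v_N$.

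We consider small $\epsilon>0$ for which both vectors $\gamma\pm\epsilon\delta$ are irrational. This excludes only countably many values. For $k\in\{-1,0,1\}$ put
\[
	Q_k=Q_{\gamma+k\epsilon\delta},\qquad y_k=Q_k+g_{\gamma+k\epsilon\delta},
\]
and let $S_k$ sort $y_k$. By~\eqref{eq:monotone} and differentiability,
\begin{equation}\label{eq:small}
	D(y_k,y_l)\le C\epsilon^2\qquad\text{for all }k,l.
\end{equation}

\subsection{Some technical lemmas}
We want a single map which sorts the three functions $y_k$ up to an error much smaller than $\epsilon$. We start by comparing the maps $S_k$.

\begin{lemma}\label{lem:ranks}
For small $\epsilon$, for $k=\pm1$ and for all $t\in(0,1)$,
\[
	\bigl|\{S_0\le t\}\triangle\{S_k\le t\}\bigr|\le C\epsilon^{1/(r+1)}.
\]
Moreover, $\nu(U)\le C|U|^{1/r}$ for every interval $U\subset\RR$.
\end{lemma}

\begin{proof}
Let $J\subset(0,1)$ be an open interval of length $\kappa$. Since $S_k$ preserves Lebesgue measure, a subset of $J$ of positive measure returns to $J$ in at most $1/\kappa$ steps. By~\eqref{eq:coboundary}, the variation of $Q_k$ on $J$ is at least $|(\gamma+k\epsilon\delta)\cdot v|$ for some $v\in\NN^r$ with $1\le|v|\le1/\kappa$. So~\eqref{eq:dioph} gives
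\begin{equation}\label{eq:variation}
	dQ_k(J)\ge c\kappa^r-|k|\epsilon/\kappa.
\end{equation}
For $k=0$ this is the second claim.

Let $K$ be the kernel~\eqref{eq:Hoeffding} of the pair $(y_0,y_k)$, and write $K(t,t)=4\kappa$. Then $t+4\kappa\le1$, and $K\ge2\kappa$ on the square $(t,t+\kappa)^2$. Suppose that $\kappa^{r+1}\ge2\epsilon/c$. By~\eqref{eq:Hoeffding} and~\eqref{eq:variation},
\[
	D(y_0,y_k)\ge4\kappa\Bigl(\frac{c\kappa^r}2\Bigr)^2\ge c'\epsilon^{2-\frac1{r+1}}
\]
with $c'>0$. For small $\epsilon$ this contradicts~\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:order}
For small $\epsilon$ there is a set $M\subset(0,1)$, with
\[
	|M|\le C\epsilon^{1/(r+1)^2}\log(1/\epsilon),
\]
such that for all $s,s'\notin M$ the three numbers $y_k(s)-y_k(s')$ have the same sign.
\end{lemma}

\begin{proof}
Let $w_j(x)$ be the index of the interval which contains $T^jx$. The sets on which $w_0,\dots,w_{n-1}$ are constant are intervals, which we call $n$-cylinders. Their endpoints inside $I$ have the form $\beta_j-\gamma\cdot v$, with $0<j<r$, $v\in\NN^r$ and $|v|<n$. So there are at most $rn^r$ of them. Under $\nu$ the process $(w_j)$ is stationary, and its entropies satisfy
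\[
	H(w_0\mid w_1,\dots,w_n)\le\frac1nH(w_1,\dots,w_n)\le\frac{\log(rn^r)}n.
\]
The entropy of a probability vector $p$ is at least $1-\max p_i$. So we can attach an index to each $n$-cylinder in such a way that $w_0(x)$ is the index attached to the cylinder of $Tx$, except on a set of $\nu$-measure at most $\log(rn^r)/n$. Let $M_0$ be the preimage of this set under $Q_0$.

The preimages of the $n$-cylinders under $Q_0$ divide $(0,1)$ into at most $rn^r$ intervals, which we call cells. Let $M$ be the union of $M_0$ and of the sets $\{S_0\le t\}\triangle\{S_{\pm1}\le t\}$, where $t$ runs over the endpoints of the cells. We also include in $M$ the null set where some $S_k$ hits such an endpoint or where $y_k\ne Q_k\circ S_k$. By Lemma~\ref{lem:ranks},
\[
	|M|\le\frac{\log(rn^r)}n+Cn^r\epsilon^{1/(r+1)}.
\]
The choice $n=\lceil\epsilon^{-1/(r+1)^2}\rceil$ gives the required bound.

For $s\notin M$, the three points $S_k(s)$ lie in the same cell. If the cells of $s$ and $s'$ differ, their order gives the sign of all three differences. If they agree, then $s$ and $s'$ lie in the same $J_i$. In this case $y_k(s)-y_k(s')=Q_k(s)-Q_k(s')$, which has the sign of $s-s'$.
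\end{proof}

The next lemma is the main technical result. Put $\theta=1/(3(r+1)^2)$.

\begin{lemma}\label{lem:common}
For small $\epsilon$ there is a map $R$ of $(0,1)$, preserving Lebesgue measure, such that the errors $e_k=Q_k\circ R-y_k$ satisfy
\[
	\sum_k\|e_k\|_{L^1}\le\epsilon^{1+\theta}.
\]
\end{lemma}

\begin{proof}
The function $z=\sum_ky_k$ is strictly increasing on each $J_i$, so its law has no atoms. Let $R$ sort $z$. Put $W=\sum_kQ_k$ and $e=\sum_ke_k=W\circ R-z$.

We first bound the errors in $L^2$. By~\eqref{eq:HL}, we have $\langle G\circ R,e_k\rangle\ge0$ for every bounded nondecreasing function $G$. Since $Q_k\circ R$ and $y_k$ have the same norm,
\[
	\|e_k\|^2=2\langle Q_k\circ R,e_k\rangle\le2\langle W\circ R,e_k\rangle.
\]
Also $\langle z,e\rangle\ge0$, because $z=z^*\circ R$. Therefore
\[
	\sum_k\|e_k\|^2\le2\langle W\circ R+z,e\rangle=2\bigl(\|W\|^2-\|z\|^2\bigr)=2\sum_{k<l}D(y_k,y_l)\le C\epsilon^2.
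\]

Next we show that at least half of each error is carried by the set $M$ of Lemma~\ref{lem:order}. For $x\in\RR$ let
\[
	U_x=\{y_k\le x<Q_k\circ R\},\qquad V_x=\{Q_k\circ R\le x<y_k\}.
\]
These sets have equal measure, because $y_k$ and $Q_k\circ R$ have the same law. If $s\in U_x$ and $s'\in V_x$, then $y_k(s)<y_k(s')$ and $R(s)>R(s')$, so $z(s)>z(s')$. This cannot happen when both points are outside $M$. Hence one of $U_x$, $V_x$ is contained in $M$, and $|U_x\cup V_x|\le2|(U_x\cup V_x)\cap M|$. Integrating over $x$, we obtain
\[
	\|e_k\|_{L^1}\le2\int_M|e_k|\le2|M|^{1/2}\|e_k\|\le C\epsilon|M|^{1/2}.
\]
Since $|M|^{1/2}=o(\epsilon^\theta)$, the lemma follows.
\end{proof}

\subsection{Orbit segments which nearly close up}
Let $G(N,d)$ be the set of $x\in I$ such that $x,Tx,\dots,T^{N-1}x$ are all at distance greater than $d$ from the singularities.

\begin{lemma}\label{lem:loops}
For small $\epsilon$ and all $N$ and $d>0$, the following holds for all $x\in G(N,d)$ outside a set of $\nu$-measure at most $N\epsilon^{1+\theta}/d$. For all $0\le p\le q<N$,
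\[
	\epsilon\,\bigl|\delta\cdot(v_q(x)-v_p(x))\bigr|\le|T^qx-T^px|+d.
\]
\end{lemma}

\begin{proof}
For $s\in(0,1)$ put $s_j=R^js$ and $E(s)=\sum_{j<N}\sum_k|e_k(s_j)|$. By Lemma~\ref{lem:common} and Markov's inequality, $E\le d$ outside a set of measure at most $N\epsilon^{1+\theta}/d$. Take $s$ with $E(s)\le d$ and $x=Q_0(s)\in G(N,d)$. By the definition of the errors,
\begin{equation}\label{eq:pseudo}
	Q_k(s_{j+1})=Q_k(s_j)+g_{\gamma+k\epsilon\delta}(s_j)+e_k(s_j).
\end{equation}
Use this with $k=0$, and argue by induction on $j<N$. The distance from $Q_0(s_j)$ to $T^jx$ is at most $\sum_{i<j}|e_0(s_i)|\le d$, so no singularity separates these two points. Thus $s_j\in J_i$ exactly when $T^jx\in I_i$.

Let $v=v_q(x)-v_p(x)$ and $a_\pm=Q_{\pm1}(s_q)-Q_{\pm1}(s_p)$. By~\eqref{eq:pseudo},
\[
	a_\pm=\gamma\cdot v\pm\epsilon\,\delta\cdot v+E_\pm,\qquad\text{with }|E_+|+|E_-|\le d.
\]
Both $Q_1$ and $Q_{-1}$ are increasing, so $a_+$ and $a_-$ have the same sign. Hence $|a_+-a_-|\le|a_++a_-|$, which gives $\epsilon|\delta\cdot v|\le|\gamma\cdot v|+d$. Finally, $\gamma\cdot v=T^qx-T^px$.
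\end{proof}

\subsection{Proof of Proposition~\ref{prop:deviation}}
Put
\[
	\Delta(N,d)=\frac1N\int_{G(N,d)}|\delta\cdot v_N|\,d\nu.
\]
We claim that, for large $N$, for $1\le\ell\le N$, for $0<d\le|I|$ and for $d'\ge d$,
\begin{equation}\label{eq:recursion}
	\Delta(N,d)\le\Delta(\ell,d')+C\frac\ell N+C\frac{d'}dN^{-\theta/4}.
\end{equation}

Choose an allowed $\epsilon$ with $d/N\le\epsilon^{1+\theta/2}\le2d/N$. For large $N$ we have $\epsilon\le N^{-1/2}$, so Lemma~\ref{lem:loops} applies. Its exceptional set has measure at most $2\epsilon^{\theta/2}\le2N^{-\theta/4}$, and on this set we use the trivial bound $|\delta\cdot v_N|\le N$.

Let $x\in G(N,d)$ be outside the exceptional set. Call a time $j\in[0,N)$ \emph{marked} if $T^jx$ is within $d'$ of a singularity, and label it by one such singularity. Let $p_1$ be the first marked time, and let $q_1$ be the last marked time with the same label. Let $p_2$ be the first marked time after $q_1$, and continue in the same way. No label is used twice, so we get at most $r-1$ intervals $[p_i,q_i]$. Their complement in $[0,N)$ consists of at most $r$ intervals without marked times.

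We have $|T^{q_i}x-T^{p_i}x|\le2d'$. By Lemma~\ref{lem:loops}, each interval $[p_i,q_i]$ contributes at most $3d'/\epsilon+1$ to $|\delta\cdot v_N(x)|$. Each of the other intervals consists of at most $2\ell$ times together with some intervals $[j\ell,(j+1)\ell)$ for which $T^{j\ell}x\in G(\ell,d')$. Hence
\[
	|\delta\cdot v_N(x)|\le\sum_{0\le j<\lfloor N/\ell\rfloor}\bigl(\mathbf 1_{G(\ell,d')}\,|\delta\cdot v_\ell|\bigr)(T^{j\ell}x)+3r\ell+\frac{3rd'}\epsilon.
\]
We integrate and divide by $N$. Since $d/(\epsilon N)\le\epsilon^{\theta/2}\le N^{-\theta/4}$, we obtain~\eqref{eq:recursion}.

Now let $h=\lceil32r/\theta\rceil+1$ and $\eta=1/(2h)$, so that $\eta<\theta/16$. For $0\le i\le h$ put
\[
	N_i=\lceil N^{1-i\eta}\rceil\ge N^{1/2},\qquad d_i=N^{-2r+i\theta/16}.
\]
For $i<h$, and as long as $d_i\le|I|$, inequality~\eqref{eq:recursion} gives
\[
	\Delta(N_i,d_i)\le\Delta(N_{i+1},d_{i+1})+CN^{-\eta}+CN^{-\theta/16}.
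\]
If $d_i>|I|$, then $G(N_i,d_i)$ is empty and $\Delta(N_i,d_i)=0$. For large $N$ this happens for some $i\le h$. So $\Delta(N,d_0)\le CN^{-\eta}$. Finally, by Lemma~\ref{lem:ranks}, the complement of $G(N,d_0)$ has $\nu$-measure at most $CNd_0^{1/r}=C/N$. Therefore $\int|\delta\cdot v_N|\,d\nu\le CN^{1-\eta}$. Letting $\delta$ run over a basis of $f^\perp$ completes the proof.\qed

\section{Dynamics on the attractor}\label{sec:attractor}

Let $(f,\gamma)$ be a non-resonant pair which satisfies the estimate of Proposition~\ref{prop:deviation}, and let $T=T_{f,\gamma}$. Every $T$-invariant probability measure $\mu$ gives full mass to $\Omega$, so its support lies in $X$. It has no atoms, by Lemma~\ref{lem:atoms}. If its frequency vector is $f$, then its quantile function is a profile, so $\mu$ is a translate of $\nu$. As its support lies in $X$, this forces $\mu=\nu$.

\subsection{Ergodicity and minimality}

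\begin{proposition}\label{prop:ergodic}
The measure $\nu$ is ergodic. Every invariant probability measure has support $X$, and every orbit accumulates at every point of $X$. The set $X$ is either a Cantor set or a finite union of intervals.
\end{proposition}

The topological statements are in the spirit of Schmeling and Troubetzkoy~\cite{ST}. We include the short proofs.

\begin{proof}
By Proposition~\ref{prop:deviation}, $v_N/N$ tends to $f$ in $L^1(\nu)$. So the normalized restriction of $\nu$ to an invariant set of positive measure has frequency vector $f$, and is equal to $\nu$. This is ergodicity.

Let $X'\subset X$ be the support of an invariant probability measure. Let $d$ be smaller than the length of each gap of $X'$ whose closure contains some $\beta_j$. Let $Y_d$ be the union of $X'$ and of its gaps of length at most $d$. This is a finite union of closed intervals. The endpoints of each of these short gaps are translated by the same $\gamma_i$ into $X'$, so $T(Y_d)\subset Y_d$ up to a finite set. Since $X'$ is infinite, the interior of $Y_d$ meets $X$. So $\nu(Y_d)>0$, and $X\subset Y_d$ by ergodicity. Letting $d\to0$, we get $X'=X$.

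Take a sequence of orbit segments whose lengths tend to infinity, and restrict their empirical measures to the intervals $I_i$. Any weak limit $(\nu_1,\dots,\nu_r)$ satisfies the hypothesis of Lemma~\ref{lem:atoms}. So it has no atoms, and $\sum\nu_i$ is $T$-invariant. Its support is $X$, which proves the statement on orbits.

The set $X$ is perfect. Suppose that it contains an interval $U$. Finitely many components of $X$ contain a singularity in their interior, and the singularities cut them into finitely many intervals. Let $d$ be the least length among these intervals and $U$. The union of the components of $X$ of length at least $d$ is closed, has positive $\nu$-measure, and is forward invariant up to a finite set. By ergodicity it is all of $X$.
\end{proof}

\subsection{Infinite type}

\begin{proposition}\label{prop:Cantor}
If $r\ge3$, then $X$ is a Cantor set for almost every $(f,\gamma)\in\cP_r$.
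\end{proposition}

\begin{proof}
Fix $f$, and suppose that $(f,\gamma)$ is non-resonant and that $X$ is a finite union of intervals. The set $\Sigma$ of all jumps of $Q$ is then finite and Markov. Each piece $e$ corresponds under $Q$ to an interval $X_e\subset X$. The closures of the intervals $TX_e$ cover $X$, and their total length is $|X|$. So they have disjoint interiors. It follows that $T$ preserves Lebesgue measure on $X$, and that $S$ is an IET, which translates each piece $e$ by some number $\omega_e$.

Call \emph{type} of $\gamma$ the graph $\Gamma_\Sigma$, together with the interval $J_i$ containing each piece, the order of the pieces, and the order of their images. There are countably many types. By Lemma~\ref{lem:graph}, the type determines the lengths $m=L^{-1}f$, and hence $S$. By Proposition~\ref{prop:ergodic}, it is enough to show that the set $E$ of vectors of a given type does not span $f^\perp$.

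Suppose that it does, and fix $\gamma\in E$. Let $\lambda$ be the frequency vector of normalized Lebesgue measure on $X$, and let $F$ be the distribution function of $\nu$. For every $\gamma'\in E$ we have $Q_{\gamma'}\circ S-Q_{\gamma'}=g_{\gamma'}$ on all the pieces, by continuity. So, outside a finite subset of $X$,
\[
	Q_{\gamma'}\circ F\circ T-Q_{\gamma'}\circ F=\gamma'_i\qquad\text{on }X\cap I_i.
\]
Integrating against Lebesgue measure gives $\gamma'\cdot\lambda=0$. As $E$ spans $f^\perp$, we get $\lambda=f$.

The lengths $|X_e|$ form an element of $H_1(\Gamma_\Sigma;\RR)$ whose image under $L$ is $|X|\lambda=|X|f$. Hence $|X_e|=|X|m_e$ for all $e$. So for each block $w$ there is a number $c_w$ such that $Q(t^+)=c_w+|X|t$ whenever $t$ is the left endpoint of a piece in $w$, or of the image of a piece in $w$. For a piece $e\subset J_i$ going from $w$ to $w'$, this gives $\gamma_i=c_{w'}-c_w+|X|\omega_e$. Therefore
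\[
	\gamma\cdot L(z)=|X|\sum_ez_e\omega_e\qquad\text{for all }z\in H_1(\Gamma_\Sigma;\RR).
\]
Since $L$ is onto, the type determines $\gamma$ up to a factor. So $E$ lies in a line, whereas $\dim f^\perp=r-1\ge2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ were of finite type, $\Omega$ would be a finite union of intervals. So~(1) follows from Proposition~\ref{prop:Cantor}. Statements~(2) and~(3) are in Proposition~\ref{prop:ergodic}, and the upper bound in~(4) is Proposition~\ref{prop:deviation}.

For the last claim we use a covering argument which goes back to Rauzy~\cite{Rau}. Let $x\in X\cap I$. The points $v_N(x)-Nf$ lie in the hyperplane $V$ of vectors with zero sum. Suppose that their closure $Y$ is compact. Modulo the lattice $\Lambda=\ZZ^r\cap V$, they are the multiples of $(1,0,\dots,0)-f$. These multiples are dense in $V/\Lambda$, because $f$ is irrational. So $Y+\Lambda=V$, and $Y$ has nonempty interior by Baire's theorem. Now $\gamma\cdot(v_N(x)-Nf)=T^Nx-x$, so $X$ contains $x+\gamma\cdot Y$. Since $\gamma$ does not vanish on $V$, this set contains an interval, which contradicts~(1).
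\end{proof}

\subsection{Proof of Theorem~\ref{thm:ue}}
Let $\cG\subset\cP_r$ be a Borel set of full measure, made of non-resonant pairs which satisfy Theorem~\ref{thm:main}. For given $\gamma$, the slice $\{f:(f,\gamma)\in\cP_r\}$ is an open convex subset of an affine space of dimension $r-2$. Call a point $f$ of the slice \emph{good} if $(f,\gamma)\in\cG$, and \emph{bad} otherwise. By Fubini's theorem we may fix $\gamma$ and assume that the bad points form a null set.

Suppose that $f$ is good and that $T_{f,\gamma}$ has an invariant probability measure $\mu\ne\nu$. Its frequency vector $f'$ is different from $f$. By~\eqref{eq:partial}, the open segment from $f$ to $f'$ lies in the slice. All its points are bad, since they are realized by the non-ergodic measures $(1-s)\nu+s\mu$. For $r=3$ the slice has dimension one, so this is already a contradiction.

Let $r=4$. We first note that if two such closed segments meet, then the two maps agree up to a translation. Indeed, a common point is the frequency vector of an invariant measure of each map. By Proposition~\ref{prop:ergodic}, no finite union of intervals is a nontrivial invariant set for either measure. By Lemma~\ref{lem:two} the two measures are translates of each other, and they determine the singularities.

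Choose affine coordinates $(\xi,\zeta)$ on the slice, and let $\ell>0$. Let $E$ be the set of good $f$ for which some $f'$ as above satisfies $\xi(f')-\xi(f)>\ell$. This is a Borel set: extending $\xi$ to an affine function on $\RR^4$, the condition reads $\lim_N\sup_x\xi(v_N(x)/N)>\xi(f)+\ell$. We can change the signs and the order of the coordinates, and let $\ell\to0$. So it is enough to show that $E$ is null.

Otherwise, there is a $\xi_0$ such that $Z=\{\zeta:(\xi_0,\zeta)\in E\}$ has positive length. If two points of $Z$ give the same map, all the points between them are bad. So, after removing the countably many points of $Z$ which are isolated on one side, distinct points give distinct maps. For each $\zeta\in Z$ choose a segment as above, and write its initial part as $\{(\xi_0+t,p_t(\zeta)):0\le t\le\ell\}$. These segments are disjoint, so $p_\ell$ is increasing. Since $p_t$ is affine in $t$,
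\[
	p_t(\zeta')-p_t(\zeta)\ge(1-t/\ell)(\zeta'-\zeta)\qquad\text{for }\zeta<\zeta'\text{ in }Z.
\]
Thus $p_t(Z)$ has positive outer measure for every $t\in(0,\ell)$. All the points $(\xi_0+t,p_t(\zeta))$ are bad, which contradicts Fubini's theorem.\qed

\begin{remark}
For $r\ge5$ we still obtain disjoint segments whose interiors lie in a null set. The last step, however, is planar: in $\RR^3$, the endpoints of disjoint segments can form a set of positive measure~\cite{Lar}.
\end{remark}

\begin{thebibliography}{AAFHS26}

\bibitem[AA99]{AA} G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone functions in $\RR^n$}, Math. Z. 230 (1999), 259--316.

\bibitem[AAFHS26]{AAFHS} M.~Artigiani, A.~Avila, S.~Ferenczi, P.~Hubert and A.~Skripchenko, \emph{Typical weak mixing and exceptional spectral properties for interval translation mappings}, arXiv:2603.19401.

\bibitem[AFHS21]{AFHS} M.~Artigiani, C.~Fougeron, P.~Hubert and A.~Skripchenko, \emph{A note on double rotations of infinite type}, arXiv:2102.11803.

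\bibitem[AHS24]{AHS} M.~Artigiani, P.~Hubert and A.~Skripchenko, \emph{Renormalization for Bruin-Troubetzkoy ITMs}, arXiv:2412.07928.

\bibitem[BK95]{BK} M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems 15 (1995), 821--832.

\bibitem[Bre84]{Bre84} Y.~Brenier, \emph{Averaged multivalued solutions for scalar conservation laws}, SIAM J. Numer. Anal. 21 (1984), 1013--1037.

\bibitem[Bre09]{Bre09} Y.~Brenier, \emph{$L^2$ formulation of multidimensional scalar conservation laws}, Arch. Ration. Mech. Anal. 193 (2009), 1--19.

\bibitem[Bru07]{Bru} H.~Bruin, \emph{Renormalization in a class of interval translation maps of $d$ branches}, Dyn. Syst. 22 (2007), 11--24.

\bibitem[BT03]{BT} H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class of interval translation mappings}, Israel J. Math. 137 (2003), 125--148.

\bibitem[DSvS24]{DSvS} K.~Drach, L.~Staresinic and S.~van Strien, \emph{Density of stable interval translation maps}, arXiv:2411.14312. See also \emph{Topological prevalence of finite type interval translation maps}, arXiv:2605.00186.

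\bibitem[GLP94]{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\RR$ and Rips' theorem on free actions on $\RR$-trees}, Israel J. Math. 87 (1994), 403--428.

\bibitem[Jen74]{Jen} G.~Jennings, \emph{Discrete shocks}, Comm. Pure Appl. Math. 27 (1974), 25--37.

\bibitem[Lar71]{Lar} D.~G.~Larman, \emph{A compact set of disjoint line segments in $E^3$ whose end set has positive measure}, Mathematika 18 (1971), 112--125.

\bibitem[Mas82]{Mas} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982), 169--200.

\bibitem[Mig76]{Mig} F.~Mignot, \emph{Contr\^ole dans les in\'equations variationelles elliptiques}, J. Funct. Anal. 22 (1976), 130--185.

\bibitem[Rau82]{Rau} G.~Rauzy, \emph{Nombres alg\'ebriques et substitutions}, Bull. Soc. Math. France 110 (1982), 147--178.

\bibitem[ST00]{ST} J.~Schmeling and S.~Troubetzkoy, \emph{Interval translation mappings}, in Dynamical Systems (Luminy-Marseille, 1998), World Scientific, 2000, 291--302.

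\bibitem[SIA05]{SIA} H.~Suzuki, S.~Ito and K.~Aihara, \emph{Double rotations}, Discrete Contin. Dyn. Syst. 13 (2005), 515--532.

\bibitem[Vee82]{Vee} W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\end{thebibliography}

\end{document}
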